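\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{cnstr}{Construction}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Flexible Storage Codes by a Change of Basis\\ at Each Node}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flexible storage code lets the decoder choose between reading many symbols from a few nodes and reading a few symbols from many nodes. Li, Wang, Lu, and Jafarkhani proved that MDS (maximum distance separable), LRC (locally recoverable), PMDS (partial MDS), and MSR (minimum storage regenerating) codes all have flexible versions. This paper gives a simpler proof. We take independent codewords of a fixed polynomial code and let each node apply an explicit triangular change of basis to its own symbols. A telescoping sum of degrees shows that the resulting code is flexible. Since every node holds the same information as before, locality and optimal repair are inherited. The recovery thresholds and the sub-packetization are those of the original result, and no field larger than that of the fixed code is needed.
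\end{abstract}

\section{Introduction}
The number of nodes that respond promptly in a storage system is not known when the data is encoded. A decoder that always reads the same number of complete nodes gains nothing when more of them respond. The \emph{flexible storage codes} of Li, Wang, Lu, and Jafarkhani \cite{LWLJ} let it read less from each node in that case.

Such a code stores $k\ell$ information symbols in $n$ nodes of $\ell$ symbols each. It has parameters $(R_j,k_j,\ell_j)$, $1\le j\le a$, with $R_j\le n$ and
\begin{align}\label{eq:par}
k_j\ell_j=k\ell,\qquad n\ge k_1>k_2>\dots>k_a=k,\qquad \ell_a=\ell .
\end{align}
For every $j$, reading $\ell_j$ symbols from each of any $R_j$ nodes must suffice to recover the information.

Fig.~\ref{fig:ex} shows our method in a small case. Two complete nodes reveal two values of each of the linear polynomials $f_1,f_2,f_3$, and so determine them. The first two symbols of three nodes determine the quadratics $f_1-xf_2$ and $f_2-xf_3$, and hence
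\[
(f_1-xf_2)+x(f_2-xf_3)=f_1-x^2f_3 .
\]
The coefficients of this polynomial give $f_1$ and $f_3$, and then $f_2$ follows.

\begin{figure}[!ht]
\centering
\[
\begin{bmatrix} f_1(\alpha_i)\\ f_2(\alpha_i)\\ f_3(\alpha_i)\end{bmatrix}
\quad\longmapsto\quad
\begin{bmatrix} f_1(\alpha_i)-\alpha_if_2(\alpha_i)\\ f_2(\alpha_i)-\alpha_if_3(\alpha_i)\\ f_3(\alpha_i)\end{bmatrix}
\]
\caption{Node $i$ of three Reed--Solomon (RS) codewords (left), and of a flexible code with $(R_j,k_j,\ell_j)=(3,3,2),(2,2,3)$ (right). Here $n=4$, $\deg f_t<2$, and $\alpha_1,\dots,\alpha_4$ are the elements of $GF(4)$.}
\label{fig:ex}
\end{figure}

Flexible MDS codes, those with $R_j=k_j$, were known before \cite{LWLJ}. The main result of that paper is that one framework yields them together with flexible LRC, PMDS, and MSR codes. Its proof lengthens each component code, re-encodes the unstored parities in later rows, and decodes layer by layer. For MSR codes the unstored parities must also be made compatible with repair. This takes matched parity check matrices or evaluation points, rank conditions, and an assignment of cosets in an extension field. We prove the result without these devices, in the following form, for all parameters satisfying \eqref{eq:par}.

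{\bf $\bullet$ A framework for flexible codes} (Theorem~\ref{thm:frame}) makes a polynomial code flexible by an invertible map inside each node. It gives flexible MDS codes whenever $|\F|\ge n$.

{\bf $\bullet$ Flexible LRC codes} (Theorem~\ref{thm:lrc}) with locality $r$ and $R_j=k_j+k_j/r-1$ exist over the field of any Tamo--Barg code of length $n$, where $(r+1)\mid n$ and $r\mid k_j$. The length needed in \cite{LWLJ} is $n+(k_1-k)(r+1)/r$.

{\bf $\bullet$ Flexible PMDS codes} (Theorem~\ref{thm:pmds}) exist over the fields allowed in \cite{LWLJ}, and also over $GF(q^{k\ell})$ for $q\ge n$. The exponent $k\ell$ is smaller than the one in \cite{LWLJ} when $a\ge2$.

{\bf $\bullet$ Flexible MSR codes} (Theorems~\ref{thm:msr} and~\ref{thm:rs}) exist with $\ell(n-k)^n$ field elements per node whenever $|\F|\ge(n-k)n$. They also exist with RS rows, over the field of any $(n,k)$ RS code with optimal repair. For $a\ge 2$, both constructions in \cite{LWLJ} pass to a proper extension of the field of the fixed code.

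The MDS and LRC theorems of \cite{LWLJ} also allow component codes with no polynomial structure. Our framework does not apply to these, so Section~\ref{sec:arb} covers them by a condensed form of the original argument.

{\bf Related work.}
The closest idea is due to Tamo, Ye, and Barg \cite[Sec.~IV]{TYBpartial}. There, each node combines its symbols from $\ell$ RS codewords, with polynomial coefficients, to produce $m$ RS codewords of larger dimension. We borrow this idea. Their combination is designed for one value of $m$, which must divide $k$. Ours removes one polynomial at a time, so the combinations for different $m$ are nested and can all be stored in a single node of size $\ell$. This step, Lemma~\ref{lem:level}, is the new ingredient. That an invertible map inside a node preserves repair bandwidth is a standard observation.

Codes that combine optimal repair with optimal decoding \emph{bandwidth} appear in \cite{TYBpartial,HB}. Flexible MDS codes can be obtained from folded RS codes \cite{TYBpartial}, universally decodable matrices \cite{GV}, and staircase secret sharing \cite{HLKB,BR,MP}. The first two already give very short proofs for the MDS case taken alone. The simplification claimed here concerns the combination of flexibility with locality and repair. The fixed codes that we use are from \cite{TB,Gab,CK,YB,TYBrs}. We prove the properties we need of all of them except the RS code of \cite{TYBrs}, which serves only as an input to Theorem~\ref{thm:rs}.

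Section~\ref{sec:frame} develops the framework and Section~\ref{sec:con} applies it to each code family. Section~\ref{sec:lat} comments on latency, and Section~\ref{sec:end} concludes.

\emph{Notation.} We write $[m]=\{1,\dots,m\}$, and $\F$ is a finite field. The degree of a vector in $\F[x]^w$ is the largest degree of its entries. The vectors of degree less than $d$, including zero, form the space $\cP_d$ of dimension $wd$.

\section{The framework for flexible codes}\label{sec:frame}
This section describes the fixed codes that we start from and the change of basis that makes them flexible. RS codes serve as the running example.

\begin{defn}\label{def:flex}
An $(n,k,\ell)$ \emph{flexible storage code} with parameters \eqref{eq:par} encodes $k\ell$ information symbols into an $\ell\times n$ array, whose columns are the nodes. For every $j\in[a]$, the first $\ell_j$ rows of any $R_j$ nodes determine the information. A symbol is an element of $\F$, or of $\F^L$ for a vector code. With $\ell_0=0$, the rows $\ell_{j-1}+1,\dots,\ell_j$ form \emph{Layer~$j$}.
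\end{defn}

\begin{defn}\label{def:fam}
A \emph{polynomial family} consists of $\F$-linear maps $E_i:\F[x]^w\to\F^L$ and $L\times L$ matrices $X_i$, for $i\in[n]$, such that
\begin{align}\label{eq:fam}
E_i(xp)=X_iE_i(p)\qquad\text{for all }p\in\F[x]^w .
\end{align}
Its fixed code $\cC(d)$ encodes a message $p\in\cP_d$ as $(E_1(p),\dots,E_n(p))$.
\end{defn}

RS codes on distinct points $\alpha_1,\dots,\alpha_n$ are the case $w=L=1$, $E_i(p)=p(\alpha_i)$, $X_i=\alpha_i$.

{\bf Code overview.} We form a difference table from $\ell$ message polynomials. Each step subtracts from every polynomial a shift of its neighbor, which leaves one polynomial fewer. The shifts are chosen so that the total number of coefficients stays the same. By \eqref{eq:fam}, a node can carry out these steps on its own symbols.

\begin{cnstr}\label{con:main}
Fix a polynomial family and positive integers $d_1,\dots,d_a$ such that $D=d_j\ell_j$ does not depend on $j$. In particular $D\ge\ell$. For $1\le t\le m\le\ell$, let
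\[
\delta(m,t)=\left\lfloor\frac{D-t}{m}\right\rfloor+1 ,
\]
the number of integers in $[D]$ congruent to $t$ modulo $m$. Thus $\delta$ is non-increasing in each argument, and
\begin{align}\label{eq:sum}
\sum_{t=1}^m\delta(m,t)=D,\qquad \delta(\ell_j,t)=d_j .
\end{align}
The information is a list $p_{\ell,1},\dots,p_{\ell,\ell}\in\cP_{d_a}$. For $m=\ell-1,\dots,1$, set
\begin{align}\label{eq:rec}
p_{m,t}=p_{m+1,t}-x^{\delta(m,t)-\delta(m+1,t+1)}\,p_{m+1,t+1},\qquad t\in[m].
\end{align}
The exponents are nonnegative because $\delta$ is non-increasing. We call $(p_{m,1},\dots,p_{m,m})$ \emph{Level~$m$}. If Row $t$ belongs to Layer $j$, then Node $i$ stores $E_i(p_{\ell_j,t})$ in that row.
\end{cnstr}

\begin{lem}\label{lem:level}
We have $\deg p_{m,t}<\delta(m,t)$, and every level determines the information.
\end{lem}
\begin{IEEEproof}
The degree bound holds at Level $\ell$, and \eqref{eq:rec} carries it from Level $m+1$ to Level $m$. By linearity, it remains to show that if Level $m<\ell$ is zero, then so is Level $m+1$. By \eqref{eq:sum}, the $m$ exponents in \eqref{eq:rec} add up to
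\[
D-\bigl(D-\delta(m+1,1)\bigr)=\delta(m+1,1).
\]
Chaining the equations $p_{m,1}=\dots=p_{m,m}=0$ therefore gives
\[
p_{m+1,1}=x^{\delta(m+1,1)}\,p_{m+1,m+1}.
\]
The left side has degree less than $\delta(m+1,1)$, so $p_{m+1,m+1}=0$. The same equations then give $p_{m+1,t}=0$ for $t=m,\dots,1$.
\end{IEEEproof}

\begin{thm}\label{thm:frame}
For every $j\in[a]$, Construction~\ref{con:main} has the following properties.
\begin{enumerate}
\item Each row of Layer $j$ is a codeword of $\cC(d_j)$.
\item If a set of nodes determines the message of $\cC(d_j)$, then the first $\ell_j$ rows of those nodes determine the information.
\item Any repair scheme for $\cC(d_j)$ yields one for the first $\ell_j$ rows, with the same helpers and the same fraction of data sent by each. For $j=a$, it repairs the whole node.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
By Lemma~\ref{lem:level} and \eqref{eq:sum}, Level $\ell_j$ consists of $\ell_j$ messages of $\cC(d_j)$. This gives 1). For $t\le m\le\ell_j$, iterating \eqref{eq:rec} shows that $p_{m,t}$ equals $p_{\ell_j,t}$ plus a fixed $\F[x]$-linear combination of $p_{\ell_j,t+1},\dots,p_{\ell_j,\ell_j}$. Also, \eqref{eq:fam} gives $E_i(bp)=b(X_i)E_i(p)$ for $b\in\F[x]$. Hence the first $\ell_j$ symbols of Node $i$ are the image of
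\[
\bigl(E_i(p_{\ell_j,1}),\dots,E_i(p_{\ell_j,\ell_j})\bigr)
\]
under a fixed block triangular matrix with identity blocks on its diagonal. Once each node inverts its own matrix, the first $\ell_j$ rows become the $\ell_j$ codewords of $\cC(d_j)$ that encode Level $\ell_j$.

Decoding: Decode these codewords separately, and apply Lemma~\ref{lem:level}.

Repair: Repair these codewords separately, and apply the matrix of the failed node.
\end{IEEEproof}

\begin{cor}\label{cor:mds}
If $|\F|\ge n$, there is a linear flexible MDS code over $\F$ with parameters \eqref{eq:par}, whose rows in Layer $j$ are codewords of an $(n,k_j)$ RS code.
\end{cor}
\begin{IEEEproof}
Apply Theorem~\ref{thm:frame} to RS codes with $d_j=k_j$.
\end{IEEEproof}

\section{Constructions}\label{sec:con}
For LRC and MSR codes, it remains only to write the known fixed codes as polynomial families. PMDS codes follow from Corollary~\ref{cor:mds} by precoding.

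\subsection{Flexible LRC codes}
A code has \emph{locality} $r$ if each node is a function of at most $r$ other nodes. A \emph{flexible LRC code} is a flexible storage code with locality $r$ and\footnote{This is the threshold stated in the introduction of \cite{LWLJ} and proved in its Theorem~2. Two displays in the arXiv version give a different expression, apparently by misprint.}
\[
R_j=k_j+\frac{k_j}{r}-1 .
\]

{\bf Code overview.} The fixed codes of Tamo and Barg \cite{TB} use distinct points $\alpha_1,\dots,\alpha_n\in\F$, split into groups of size $r+1$, and a polynomial $g(y)$ of degree $r+1$ that is constant on each group. For instance, if $(r+1)\mid(|\F|-1)$ and $n<|\F|$, one can take $g=y^{r+1}$ and cosets of the $(r+1)$-th roots of unity. We let $g(y)$ play the role of $x$.

\begin{thm}\label{thm:lrc}
Let $(r+1)\mid n$ and $r\mid k_j$ for all $j$. Given points and a polynomial $g$ as above, there is a flexible LRC code over $\F$ with parameters \eqref{eq:par}. Every row of it has locality $r$, with the same groups.
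\end{thm}
\begin{IEEEproof}
Encoding: Take $w=r$ and $L=1$. For $p=(p^{(0)},\dots,p^{(r-1)})$, put
\[
\hat p(y)=\sum_{u=0}^{r-1}y^u\,p^{(u)}(g(y)),\qquad E_i(p)=\hat p(\alpha_i).
\]
Then \eqref{eq:fam} holds with $X_i=g(\alpha_i)$. Use Construction~\ref{con:main} with $d_j=k_j/r$. It encodes $rd_a\ell=k\ell$ symbols.

Decoding: The polynomials $y^ug(y)^h$ with $0\le u<r$ and $0\le h<d_j$ have distinct degrees, the largest being $r-1+(r+1)(d_j-1)=R_j-1$. So any $R_j$ nodes determine the message of $\cC(d_j)$, and Theorem~\ref{thm:frame} applies.

Locality: On each group, $\hat p$ agrees with a polynomial of degree less than $r$. Hence, in every row, any $r$ symbols of a group determine the remaining one.
\end{IEEEproof}

\begin{exa}
Let $(n,k,\ell,r)=(12,4,3,2)$ and $(k_1,\ell_1)=(6,2)$. Take $f_1,f_2,f_3$ in the span of $1,y,y^3,y^4$ over $GF(13)$. The three rows are the values of $f_1-y^3f_2$, $f_2-y^3f_3$, and $f_3$ at the twelve nonzero elements. The information is determined by the first two rows of any eight nodes, or by all three rows of any five.
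\end{exa}

\subsection{Flexible PMDS codes}
Let $0\le s<k\ell$. As in \cite{LWLJ}, a \emph{flexible PMDS code} stores $k\ell-s$ information symbols in an $\ell\times n$ array and meets two conditions for each $j$. Every row of Layer $j$ lies in an $(n,k_j)$ MDS code. The first $\ell_j$ rows determine the information after the loss of any $n-k_j$ nodes and any $s$ further symbols.

{\bf Code overview.} We precode with a Gabidulin code \cite{Gab}, following \cite{CK}. Case (ii) below is the code of \cite[Theorem~3]{LWLJ}. In case (i), Corollary~\ref{cor:mds} lowers the extension degree.

\begin{thm}\label{thm:pmds}
A flexible PMDS code with parameters \eqref{eq:par} exists over $GF(q^N)$ in each of these cases:
\begin{enumerate}
\item[(i)] $q\ge n$ and $N=k\ell$;
\item[(ii)] linear $(n,k_j)$ MDS codes over $GF(q)$ exist for all $j$, and $N=\sum_jk_j(\ell_j-\ell_{j-1})$.
\end{enumerate}
\end{thm}
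\begin{IEEEproof}
Encoding: Start from an $\ell\times n$ array code of dimension $N$ over $GF(q)$. In case (i), it is the code of Corollary~\ref{cor:mds}. In case (ii), its rows are independent, and those of Layer $j$ come from the given $(n,k_j)$ code. Let $\gamma_{t,i}\in GF(q)^N$ be the column of its generator matrix for Row $t$ and Node $i$, and identify $GF(q)^N$ with $GF(q^N)$. For information symbols $u_h\in GF(q^N)$, store $f(\gamma_{t,i})$, where
\[
f(y)=\sum_{h=0}^{k\ell-s-1}u_hy^{q^h}.
\]
Since $f$ is $GF(q)$-linear, each row still satisfies its parity checks. These define an MDS code over the extension field as well.

Decoding: The $k\ell$ vectors $\gamma_{t,i}$ in the first $\ell_j$ rows of any $k_j$ nodes are linearly independent over $GF(q)$. In case (i), this is because they span $GF(q)^{k\ell}$. In case (ii), the rows are independent MDS codes of dimension at least $k_j$. After $s$ more erasures, $f$ is thus known on a subspace with $q^{k\ell-s}>\deg f$ elements, which determines it.
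\end{IEEEproof}

\subsection{Flexible MSR codes}
In this subsection, $r=n-k\ge1$. A code has \emph{optimal repair} if any node can be rebuilt when each of the other $n-1$ nodes sends data amounting to $1/r$ of its size. This meets the cut-set bound \cite{Dim}. A \emph{flexible MSR code} is a flexible storage code with $R_j=k_j$ and optimal repair.

{\bf Code overview.} By Theorem~\ref{thm:frame}, only the fixed code $\cC(k)$ needs a repair scheme. We use the vector code of Ye and Barg \cite{YB}, whose repair argument we recall, and then RS codes.

\subsubsection{Flexible vector MSR codes}
Each coordinate of the code in \cite{YB} is a generalized RS code, so the code belongs to a polynomial family with diagonal matrices $X_i$.

\begin{thm}\label{thm:msr}
If $|\F|\ge rn$, there is a flexible MSR code with parameters \eqref{eq:par} and symbols in $\F^L$, where $L=r^n$.
\end{thm}
\begin{IEEEproof}
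Encoding: Choose distinct $\lambda_{i,b}\in\F$ for $i\in[n]$, $b\in[r]$. Let $w=L$, and index coordinates by $z\in[r]^n$. For $p=(p^{(z)})_z$, let coordinate $z$ of $E_i(p)$ be
\[
c_{i,z}=\frac{p^{(z)}(\lambda_{i,z_i})}{\prod_{i'\ne i}(\lambda_{i,z_i}-\lambda_{i',z_{i'}})} .
\]
Then \eqref{eq:fam} holds with $X_i=\operatorname{diag}(\lambda_{i,z_i})_z$. Use Construction~\ref{con:main} with $d_j=k_j$.

Decoding: Any $k_j$ nodes give $k_j$ values of every $p^{(z)}$, so they determine the message of $\cC(k_j)$.

Repair: Let $p\in\cP_k$ and $0\le h<r$, so that $\deg(x^hp^{(z)})\le n-2$. By Lagrange interpolation, $\sum_i\lambda_{i,z_i}^hc_{i,z}$ is the coefficient of $x^{n-1}$ in $x^hp^{(z)}$, and hence is zero. Suppose Node $*$ fails. Fix the digits $z_i$ for $i\ne*$, and let $z(b)$ be the index completed by $z_*=b$. Summing over $b$ gives
\[
\sum_{b=1}^r\lambda_{*,b}^h\,c_{*,z(b)}=-\sum_{i\ne*}\lambda_{i,z_i}^h\sum_{b=1}^rc_{i,z(b)},\qquad 0\le h<r .
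\]
Helper $i$ sends the single element $\sum_bc_{i,z(b)}$, and this Vandermonde system returns $r$ lost elements. Repeating for all choices of the fixed digits repairs $\cC(k)$ optimally. Theorem~\ref{thm:frame} completes the proof.
\end{IEEEproof}

\subsubsection{Flexible RS MSR codes}
For a scalar code, the helpers send elements of a subfield. We need no knowledge of how they compute them.

\begin{thm}\label{thm:rs}
Suppose an $(n,k)$ RS code over $\F$ has optimal repair. Then there is a flexible MSR code over $\F$ with parameters \eqref{eq:par}, whose rows in Layer $j$ lie in the $(n,k_j)$ RS code on the same points.
\end{thm}
\begin{IEEEproof}
Apply Theorem~\ref{thm:frame} to the RS codes on these points, with $d_j=k_j$.
\end{IEEEproof}

The hypothesis can be met for all $k<n$. For $r=1$, every RS code qualifies. For $r\ge2$, let $\pi_1,\dots,\pi_n$ be the $n$ smallest primes congruent to $1$ modulo $r$. By \cite[Sec.~III]{TYBrs}, there is an $(n,k)$ RS code with optimal repair over the extension of degree $r\pi_1\cdots\pi_n$ of any finite prime field. The RS codes of \cite{QFXF}, which reduce this degree, can be used equally well.

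Theorems~\ref{thm:msr} and~\ref{thm:rs} give flexible MSR codes for all the parameters of \cite[Corollaries~1 and~2]{LWLJ}. The rank criteria that lead to those corollaries, \cite[Theorems~4 and~5]{LWLJ}, are no longer needed, and we do not reprove them.

\subsection{Arbitrary component codes}\label{sec:arb}
For completeness, we prove \cite[Theorems~1 and~2]{LWLJ} for arbitrary components. The construction is theirs, and the proof merges their two inductions into one extremal argument. Nothing above depends on this subsection.

Layer $h$ is now a codeword of a component code of dimension $k_h$, with $\ell_h-\ell_{h-1}$ symbols in each position. Of its positions, $n$ are stored, and $k_h-k$ unstored ones are numbered and called \emph{extra parities}. Layer $1$ encodes the information. For $h\ge2$, Layer $h$ encodes the extra parities numbered $k_h-k+1,\dots,k_{h-1}-k$ in all earlier layers. These make up $(k_{h-1}-k_h)\ell_{h-1}=k_h(\ell_h-\ell_{h-1})$ symbols, as required. The components are of one of two types.
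\begin{itemize}
\item MDS: the length is $n+k_h-k$, and any $R_h=k_h$ positions determine the codeword.
\item LRC: $r\mid k_h$, and any $R_h=k_h+k_h/r-1$ positions determine the codeword. The positions form groups of size $r+1$, and in each row any $r$ symbols of a group determine the last. There are $n/(r+1)$ stored groups and $(k_h-k)/r$ unstored groups. Each unstored group supplies $r$ consecutively numbered extra parities.
\end{itemize}

\begin{prop}
With components of either type, this code is a flexible code of the same type.
\end{prop}
\begin{IEEEproof}
Suppose two different messages agree in the first $\ell_j$ rows of $R_j$ nodes. Their codewords in Layer $1$ differ, so there is a largest $h\le j$ for which their codewords in Layer $h$ differ. The extra parities of Layer $h$ numbered $k_j-k+1,\dots,k_h-k$ agree, because Layers $h+1,\dots,j$ encode them. This gives agreement in $R_h-R_j$ unstored positions, after completing each group in the LRC case. With the $R_j$ stored positions, the two codewords agree in $R_h$ positions, a contradiction. In the LRC case, locality holds row by row.
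\end{IEEEproof}

\section{Latency}\label{sec:lat}
The access latency studied in \cite[Sec.~IV]{LWLJ} is the first time at which, for some $j$, there are $R_j$ nodes that have delivered their first $\ell_j$ symbols. Our codes have the same pairs $(R_j,\ell_j)$ and the same order of access, so that analysis applies to them. A small variation gives the decoder further chances to stop.

\begin{rem}
Store $E_i(p_{t,t})$ in Row $t$, for every $t\in[\ell]$. The triangularity argument in Theorem~\ref{thm:frame} then applies to Level $m$ for every $m\in[\ell]$. That level has degrees less than $\delta(m,1)=\lceil D/m\rceil$. Thus the MDS and MSR codes can be decoded from the first $m$ symbols of any $\lceil k\ell/m\rceil$ nodes, whenever that many nodes exist. Counting symbols shows that no smaller number of nodes suffices. The repair bandwidth is unchanged, although a row of Layer $j$ need no longer lie in $\cC(d_j)$.
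\end{rem}

\section{Conclusion}\label{sec:end}
Independent codewords of an RS, Tamo--Barg, or Ye--Barg code already form a flexible code, once each node lists its contents in a suitable basis. The difference table \eqref{eq:rec} supplies that basis, and the flexible MDS, LRC, PMDS, and MSR codes follow from it. One question left open is whether a change of basis over the same field can also handle unequal numbers of symbols from different nodes, as universally decodable matrices do.

\end{document}
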